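\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\PH}{\mathrm{PH}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\title{The First Three Moments of Phase-Type Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the absorption time $\tau$ of a continuous-time Markov chain with $n$ transient states and arbitrary transition rates. For every $n\ge3$ we determine the set of possible values of $(E\tau,E\tau^2,E\tau^3)$, which was previously known for acyclic chains. We first show that cycles never lower the third moment below its acyclic minimum. We then show that they can raise it above its acyclic maximum, and that the sharp upper bound is a Newton inequality, attained by an Erlang chain with feedback. This gives the least number of phases needed to match any three moments.
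\end{abstract}

\section{Introduction}

Consider a continuous-time Markov chain with $n$ transient states and one absorbing state, started from some distribution on the transient states, and let $\tau$ be its absorption time. The law of $\tau$ is called phase-type of order $n$, and we write $\tau\in\PH(n)$; see \cite{Neuts} for background. Our goal is to describe all possible values of the first three moments of $\tau$. After a change of time scale we may take $E\tau=1$, so the question concerns the pair
$$\sigma^2=\Var\tau,\qquad m_3=E\tau^3.$$
In queueing models a general distribution is commonly replaced by a phase-type one with the same three moments, and one wants $n$ to be as small as possible \cite{JT,BHT,OH}. In single-molecule kinetics the moments of $\tau$ are measured, and one wants to infer how many states the underlying chain must have \cite{BS}.

For two moments the answer is the theorem of Aldous and Shepp \cite{AS}, which says that $\sigma^2\ge1/n$, with equality for the Erlang distribution; see also \cite{OC}. For three moments, Bobbio, Horv\'ath and Telek \cite{BHT} found the exact region for \emph{acyclic} chains of every order. Cycles add nothing when $n\le2$ (the region for $n=2$ is in \cite{TH}), and the case $n=3$ has been explored through canonical forms and numerical calculations \cite{HT,HRT}. For general chains of arbitrary order only partial constraints have been available, such as those in \cite{HHHT}. The closest to our result is
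\begin{equation}\label{eq:ratio}
m_3\ge\frac{n+2}{n+1}\,(1+\sigma^2)^2,
\end{equation}
proved for acyclic chains by Osogami and Harchol-Balter \cite{OH} and recently for all chains by Yu, Zhu and Weng \cite[Theorem 4.2]{YZW}. This inequality is an equality at the Erlang distribution, but it does not give the lower boundary elsewhere, and it says nothing about the upper boundary.

We now describe the complete answer for $n\ge3$. The lower boundary is the acyclic one: every $\tau\in\PH(n)$ with mean one satisfies
\begin{equation}\label{eq:introlow}
\begin{aligned}
m_3&\ge3(1+\sigma^2)-\frac{4(n+1)}{n}(1-\sigma^2)\left(1-\sqrt{1-\frac{3n(1+\sigma^2)}{4(n+1)}}\right)&&\text{if }\sigma^2<\frac3{n+1},\\
m_3&>\frac{n+1}{n}\,(1+\sigma^2)^2&&\text{if }\sigma^2\ge\frac3{n+1}.
\end{aligned}
\end{equation}
The upper boundary is not the acyclic one. It is given by
\begin{equation}\label{eq:introup}
m_3\le6\sigma^2+\frac{n-2}{n-1}\,(1-\sigma^2)^2\qquad\text{if }\sigma^2\le\frac1{n-1}.
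\end{equation}
Apart from $\sigma^2\ge1/n$ there are no other constraints (Theorem \ref{T.Main}).

Both bounds start from the loop-erasure decomposition of a path, which writes $\tau$ as a mixture of variables $Y_V$ indexed by sets $V$ of states. To obtain \eqref{eq:introlow} we show that a single exponential variable can be removed from all the $Y_V$ at once, in such a way that what is left obeys \eqref{eq:ratio} with $n-1$ in place of $n$. To obtain \eqref{eq:introup} we apply Holtz's Newton inequalities for $M$-matrices \cite{Holtz} to the component that uses every state, and show that when the variance is small the other components can only lower the third moment.

Section \ref{S.Model} sets up the decomposition and states the main theorem. The lower and upper bounds are derived in Sections \ref{S.Lower} and \ref{S.Upper}. In Section \ref{S.Order} we show that the whole region is attained and compare the minimal order with its acyclic counterpart. The longer arguments are collected in Section \ref{S.Proofs}.

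\section{The model}\label{S.Model}

Let $S=\{1,\dots,n\}$, and let $Q=(q_{ij})$ be a nonsingular $n\times n$ matrix with nonnegative off-diagonal entries and nonpositive row sums. Write $q_i=-q_{ii}$ for the holding rates and $q_{i\partial}=-\sum_jq_{ij}$ for the absorption rates. The chain starts from a probability vector $\alpha$ on $S$, so $\tau$ has no atom at zero. It is \emph{acyclic} if $Q$ is triangular after the states are relabeled. Since unused states may be added, $\PH(n-1)\subseteq\PH(n)$.

For a power series $f$ with $f(0)=1$ we write
$$f(s)=1+r_1(f)s+r_2(f)s^2+r_3(f)s^3+O(s^4).$$
For a random variable $X\ge0$ we let $f_X(s)=Ee^{sX}$ and $r_k(X)=r_k(f_X)=EX^k/k!$. All generating functions below are finite near $s=0$, and summands are always independent. The Erlang distribution with $j$ phases of mean $y$ has generating function $(1-ys)^{-j}$. We write $f\preceq g$ if $r_1(f)=r_1(g)$, $r_2(f)=r_2(g)$ and $r_3(f)\le r_3(g)$. This relation is preserved when both sides are multiplied by a series with constant term one.

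For $U\subseteq S$ let $Q_U$ be the corresponding principal submatrix. The matrix $-Q_U$ is a nonsingular $M$-matrix. Hence $M_U=(-Q_U)^{-1}$ is entrywise nonnegative, and the principal minors of both matrices are positive \cite[Chapter 6]{BP}. For $V\subseteq U$ define
$$D_U(s)=\det(I-sM_U),\qquad D_\emptyset=1,\qquad F_{V,U}=\frac{D_{U\setminus V}}{D_U},\qquad F_V=F_{V,S}.$$
Directly from the definition, for $i\in V$ and $k\in U$,
\begin{equation}\label{eq:factor}
F_{V,U}=F_{\{i\},U}\,F_{V\setminus\{i\},\,U\setminus\{i\}},\qquad F_{U,U}(s)=\frac{F_{U\setminus\{k\},U}(s)}{1-s/q_k}.
\end{equation}

The first lemma is the classical loop-erasure expansion (see, e.g., \cite[Chapter 9]{LL}), in the form that we need. Statements that are not followed by a proof are proved in Section \ref{S.Proofs}.

\begin{lemma}\label{L.Decomp}
\begin{enumerate}
\item[(i)] There are weights $\pi_V\ge0$, indexed by the nonempty sets $V\subseteq S$ and summing to one, such that $f_\tau=\sum_V\pi_VF_V$.
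\item[(ii)] For $i\in U$ we have $F_{\{i\},U}=1/(1-\psi)$, where
$$\psi(s)=ds+\eta\,(f_\xi(s)-1),\qquad d>0,\quad\eta\ge0,$$
and $\eta=0$ if $|U|=1$. If $\eta>0$, then $\xi\in\PH(|U|-1)$ and $r_3(\xi)\ge\rho\,r_2(\xi)$, where $\rho=\min_{j\in U\setminus\{i\}}1/q_j$.
\end{enumerate}
\end{lemma}

The function $1/(1-\psi)$ is the generating function of a compound Poisson process with drift, evaluated at an independent exponential time. By \eqref{eq:factor}, $F_{V,U}$ is therefore the generating function of a sum $Y_{V,U}$ of $|V|$ such variables. We abbreviate $Y_V=Y_{V,S}$. The moments of these variables will be controlled through the following classes.

\begin{defn}
For $j\ge1$ let $c_j=\frac{2(j+2)}{3(j+1)}$, and let $\K_j$ be the class of random variables $X\ge0$ such that
$$r_2(X)\ge\frac{j+1}{2j}\,r_1(X)^2\qquad\text{and}\qquad r_1(X)\,r_3(X)\ge c_j\,r_2(X)^2.$$
Let $\K_0$ consist of the constant $0$.
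\end{defn}

\begin{remark}\label{R.K}
\begin{enumerate}
\item[(i)] The first inequality says that $\Var X\ge(EX)^2/j$. When $r_1>0$, the second is equivalent to
\begin{equation}\label{eq:linear}
r_3-2c_j\kappa\,r_2+c_j\kappa^2r_1\ge0\qquad\text{for all }\kappa\in\mathbb R.
\end{equation}
The classes $\K_j$ increase with $j$ and are closed under finite mixtures. The Erlang distribution with $j$ phases satisfies both inequalities with equality.
\item[(ii)] If $X\in\K_j$ is not identically zero, then $1-p+p(1-ys)^{-j}\preceq f_X$, where $y=2r_2/((j+1)r_1)$ and $p=r_1/(jy)\le1$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{L.Add}
Let $j\ge1$ and $X\in\K_{j-1}$. Let $L\ge0$ satisfy $1/f_L(s)=1-xs-\psi_2s^2-\psi_3s^3+O(s^4)$, where $x>0$, $\psi_2,\psi_3\ge0$ and $x\psi_3\ge c_j\psi_2^2$. Then $X+L\in\K_j$. If $j\ge2$ and $r_1r_3=c_jr_2^2$ holds for $X+L$, then $f_{X+L}(s)=(1-xs)^{-j}+O(s^4)$.
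\end{lemma}

In particular, adding an exponential variable maps $\K_{j-1}$ into $\K_j$.

\begin{lemma}\label{L.Components}
Let $|U|=N\ge1$ and $V\subseteq U$. Then $Y_{V,U}\in\K_{N-1}$ if $V\ne U$, and $Y_{U,U}\in\K_N$. Moreover, $\PH(N)\subseteq\K_N$. If $N\ge3$, $\emptyset\ne V\ne U$, and $r_1r_3=c_{N-1}r_2^2$ holds for $Y_{V,U}$, then $F_{V,U}(s)=(1-ys)^{-(N-1)}+O(s^4)$ for some $y>0$.
\end{lemma}

\begin{proof}
We use induction on $N$, for all chains simultaneously. Since $Y_{\emptyset,U}=0$, let $V$ be a nonempty proper subset of $U$, so that $N\ge2$, and pick $i\in V$. By the induction hypothesis, $Y_{V\setminus\{i\},U\setminus\{i\}}\in\K_{N-2}$, and the variable $\xi$ of Lemma \ref{L.Decomp}(ii) is in $\K_{N-1}$. The coefficients of $\psi$ are
$$x=d+\eta r_1(\xi),\qquad\psi_2=\eta r_2(\xi),\qquad\psi_3=\eta r_3(\xi),$$
so $x\psi_3\ge c_{N-1}\psi_2^2$. The first identity in \eqref{eq:factor} and Lemma \ref{L.Add} now give $Y_{V,U}\in\K_{N-1}$, together with the equality statement. The second identity in \eqref{eq:factor} gives $Y_{U,U}\in\K_N$. Finally, $\PH(N)\subseteq\K_N$ follows from Lemma \ref{L.Decomp}(i).
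\end{proof}

The inclusion $\PH(N)\subseteq\K_N$ is not new: it combines the theorem of \cite{AS} with \eqref{eq:ratio}, and \cite{OH,YZW} also argue by induction on the number of phases. What we shall need is the finer information about the individual components.

From now on $n\ge3$, and we use the constants
$$c=c_{n-1}=\frac{2(n+1)}{3n},\qquad\gamma=\frac{2(n-2)}{3(n-1)},\qquad u_*=2-\frac1c=\frac{n+4}{2(n+1)}.$$
They satisfy $\frac{n+1}{2n}<\frac n{2(n-1)}<u_*<c<1$. We can now state the main result. With $u=(1+\sigma^2)/2$ and $v=m_3/6$, its conditions (b) and (c) are \eqref{eq:introlow} and \eqref{eq:introup}.

\begin{theo}\label{T.Main}
Let $n\ge3$. There exists $\tau\in\PH(n)$ with $r_1(\tau)=1$, $r_2(\tau)=u$ and $r_3(\tau)=v$ if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] $u\ge\frac{n+1}{2n}$;
\item[(b)] $v\ge u-2c(1-u)\bigl(1-\sqrt{1-u/c}\bigr)$ if $u<u_*$, and $v>cu^2$ if $u\ge u_*$;
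\item[(c)] $v\le2u-1+\gamma(1-u)^2$ if $u\le\frac n{2(n-1)}$.
\end{enumerate}
\end{theo}

The necessity of (a) is contained in Lemma \ref{L.Components}. That of (b) and (c) is proved in Propositions \ref{P.Lower} and \ref{P.Upper}, and sufficiency in Proposition \ref{P.Attain}.

\section{A lower bound for the third moment}\label{S.Lower}

For $\kappa\in\mathbb R$ and a series $f$ with $f(0)=1$, define
$$\Lambda_\kappa(f)=r_3-2c\kappa r_2+c\kappa^2r_1,\qquad\Gamma_\kappa(f)=r_2-2c\kappa r_1+c\kappa^2.$$
By \eqref{eq:linear}, $\Lambda_\kappa(f_X)\ge0$ for all $X\in\K_{n-1}$. Removing an exponential summand of mean $\theta$ corresponds to multiplication by $1-\theta s$, and
\begin{equation}\label{eq:deconv}
\Lambda_\kappa\bigl((1-\theta s)f\bigr)=\Lambda_\kappa(f)-\theta\,\Gamma_\kappa(f).
\end{equation}
We look for one $\theta>0$ that makes \eqref{eq:deconv} nonnegative for every $F_V$. The first step treats the sets that contain a given state.

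\begin{lemma}\label{L.Local}
For each $i\in S$ there is a real number $\theta_i$, possibly negative, such that $\Lambda_\kappa((1-\theta_is)F_V)\ge0$ for all $\kappa\in\mathbb R$ and all $V\subseteq S$ with $i\in V$.
\end{lemma}

The set $S$ contains every state, and this allows us to pass to a common value.

\begin{lemma}\label{L.Common}
There is a constant $\theta_*>0$, depending on $Q$ but not on $\kappa$, such that
$$\Gamma_\kappa(f_\tau)\ge0\qquad\text{implies}\qquad\Lambda_\kappa(f_\tau)\ge\theta_*\Gamma_\kappa(f_\tau).$$
\end{lemma}

\begin{proof}
For nonempty $V$ consider the closed interval
$$J_V=\{\theta\in\mathbb R:\ \Lambda_\kappa(F_V)\ge\theta\,\Gamma_\kappa(F_V)\}.$$
If $V\ne S$, then $0\in J_V$ by Lemma \ref{L.Components}. We claim that $J_V$ also contains some $\varepsilon_V>0$ that does not depend on $\kappa$. If $r_1r_3>cr_2^2$ holds for $F_V$, then this inequality and $r_1>0$ persist for $(1-\theta s)F_V$ when $\theta$ is small, and the claim follows from \eqref{eq:linear} and \eqref{eq:deconv}. Otherwise $F_V=(1-ys)^{-(n-1)}+O(s^4)$ by Lemma \ref{L.Components}, and we may take $\varepsilon_V=y$. As for $V=S$, we have $(1-s/q_1)F_S=F_{S\setminus\{1\}}$, so $1/q_1\in J_S$.

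Let $\theta_*$ be the minimum of $1/q_1$ and all the $\varepsilon_V$. We show that some $\theta\ge\theta_*$ belongs to every $J_V$. If $\theta_*\in J_S$, take $\theta=\theta_*$. If not, $J_S$ has a left endpoint $\theta\in(\theta_*,1/q_1]$. Given $V\ne S$, choose $i\in V$. Lemma \ref{L.Local} shows that $\theta_i\in J_S\cap J_V$. Hence $0<\theta\le\theta_i$, and $\theta\in J_V$ because $J_V$ contains $0$ and $\theta_i$.

Averaging with the weights $\pi_V$ gives $\Lambda_\kappa(f_\tau)\ge\theta\,\Gamma_\kappa(f_\tau)$, which proves the lemma.
\end{proof}

It remains to choose $\kappa$.

\begin{prop}\label{P.Lower}
If $\tau\in\PH(n)$ has mean one, then $u=r_2(\tau)$ and $v=r_3(\tau)$ satisfy condition (b) of Theorem \ref{T.Main}.
\end{prop}

\begin{proof}
We have $\Gamma_\kappa(f_\tau)=u-2c\kappa+c\kappa^2$ and $\Lambda_\kappa(f_\tau)=v-2c\kappa u+c\kappa^2$. If $u<u_*$, take $\kappa=1-\sqrt{1-u/c}$. Then $\Gamma_\kappa(f_\tau)=0$, and Lemma \ref{L.Common} gives
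$$v\ge2c\kappa u-c\kappa^2=u-2c\kappa(1-u).$$

Now let $u\ge u_*$, and suppose that $v\le cu^2$. For $\kappa=u-\varepsilon$,
$$\Gamma_\kappa(f_\tau)=cu(u-u_*)+2c(1-u)\varepsilon+c\varepsilon^2,\qquad\Lambda_\kappa(f_\tau)\le c\varepsilon^2.$$
If $u>u_*$, the choice $\varepsilon=0$ contradicts Lemma \ref{L.Common}. If $u=u_*$, that lemma gives $\varepsilon\ge2\theta_*(1-u_*)$ for every $\varepsilon>0$, which is impossible because $u_*<1$.
\end{proof}

\section{A Newton-type upper bound}\label{S.Upper}

Write
$$D_U(s)=1-e_1(U)s+e_2(U)s^2-e_3(U)s^3+\cdots,$$
so that $e_k(U)\ge0$ is the sum of the $k\times k$ principal minors of $M_U$. Holtz \cite{Holtz} proved that for any $n\times n$ $M$-matrix or inverse $M$-matrix, the normalized sums $\bar e_k=e_k/\binom nk$ satisfy Newton's inequalities $\bar e_k^{\,2}\ge\bar e_{k-1}\bar e_{k+1}$ for $1\le k\le n-1$. Applied to $M_S$ with $k=2$, this gives
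\begin{equation}\label{eq:Holtz}
e_1(S)\,e_3(S)\le\gamma\,e_2(S)^2.
\end{equation}
On the other hand, if $\tau$ has mean one, then
\begin{equation}\label{eq:recip}
\frac1{f_\tau(s)}=1-s+\beta s^2-bs^3+O(s^4),\qquad\beta=1-u,\quad b=v-2u+1,
\end{equation}
and condition (c) of Theorem \ref{T.Main} reads $b\le\gamma\beta^2$. It is therefore the same as \eqref{eq:Holtz} when $f_\tau=F_S=1/D_S$.

To deal with the other components, let $V$ be a random set with law $(\pi_V)$, and put
$$\delta=e_1(S\setminus V),\qquad a=E\delta.$$
The next lemma shows that a small variance forces $\delta$ to be small.

\begin{lemma}\label{L.Small}
Suppose that $\tau\in\PH(n)$ has mean one and that $u\le\frac n{2(n-1)}$. Then either $\tau$ is Erlang with $n-1$ phases, or
$$a\le\frac1{n-1}\qquad\text{and}\qquad E\delta^2\le\frac2{(n-1)^2}.$$
\end{lemma}

\begin{prop}\label{P.Upper}
Under the assumptions of Lemma \ref{L.Small}, $b\le\gamma\beta^2$. If the chain is acyclic, equality holds only when $\tau$ is Erlang with $n$ phases.
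\end{prop}

\begin{proof}
The Erlang distribution with $n-1$ phases has $b/\beta^2=\frac{2(n-3)}{3(n-2)}<\gamma$, so we may assume the second alternative of Lemma \ref{L.Small}. Put $t=1/(n-1)\le1/2$ and $\nu=E[e_2(S\setminus V)]$. Since $M_U$ is nonnegative,
$$2e_2(U)=(\tr M_U)^2-\tr M_U^2\le e_1(U)^2.$$
Thus $0\le a\le t$ and $0\le\nu\le t^2$. Condition (a) and the assumption on $u$ give $3\gamma/4\le\beta<1/2$.

By Lemma \ref{L.Decomp}(i), $D_S=E[D_{S\setminus V}]/f_\tau$. Comparing coefficients,
$$e_1(S)=1+a,\qquad e_2(S)=\beta+a+\nu,\qquad e_3(S)\ge b+\beta a+\nu.$$
Substituting into \eqref{eq:Holtz} and expanding, we obtain
\begin{align}
(1+a)(\gamma\beta^2-b)&\ge(1+a)(\gamma\beta^2+\beta a+\nu)-\gamma(\beta+a+\nu)^2\notag\\
&=a\bigl[\gamma\beta^2+(1-2\gamma+a)\beta-\gamma a\bigr]+\nu\bigl[1-2\gamma\beta+(1-2\gamma)a-\gamma\nu\bigr].\label{eq:brackets}
\end{align}
Since $\gamma<2/3$, the second bracket is at least $1-\frac23-\frac16-\frac16=0$. The first bracket increases with $\beta$ on $\beta\ge3\gamma/4$, where its derivative is at least $\frac32\gamma^2-2\gamma+1>0$. Using $\gamma=\frac23(1-t)$, its value at $\beta=3\gamma/4$ is
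$$\frac\gamma4\,(2t+t^2-a)>0.$$
This proves that $b\le\gamma\beta^2$.

If equality holds, then \eqref{eq:brackets} forces $a=0$. Hence $\pi_S=1$, and there is equality in \eqref{eq:Holtz}. For an acyclic chain the eigenvalues of $M_S$ are the positive numbers $1/q_i$, and equality in Newton's inequality makes them all equal \cite[Theorem 51]{HLP}.
\end{proof}

\section{Computation of the minimal order}\label{S.Order}

We now turn to the converse. For $\theta\in(0,1)$ let
$$P_\theta(s)=(1-\theta s)\Bigl(1-\frac{1-\theta}{n-1}\,s\Bigr)^{n-1},\qquad w(\theta)=\theta^2+\frac{(1-\theta)^2}{n-1}.$$
Then $1/P_\theta$ is the generating function of a sum of $n$ exponential variables, with mean one and variance $w(\theta)$. For $\frac{n+1}{2n}\le u<1$, let $\theta_+\in[1/n,1)$ be the larger root of $w(\theta)=2u-1$, and put $v_+(u)=r_3(1/P_{\theta_+})$. In terms of $\sigma^2=2u-1$,
\begin{equation}\label{eq:acyclic}
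6v_+(u)=1-\frac4{n^2}+\frac{3(n+2)}n\,\sigma^2+\frac{2(n-2)}{n^2\sqrt{n-1}}\,(n\sigma^2-1)^{3/2}.
\end{equation}
For $1/n\le\sigma^2\le1/(n-1)$, it is shown in \cite{BHT} that \eqref{eq:acyclic} is the largest third moment of an acyclic chain of order $n$ with mean one and variance $\sigma^2$.

\begin{prop}\label{P.Attain}
Every pair $(u,v)$ satisfying conditions (a)--(c) of Theorem \ref{T.Main} is attained by some $\tau\in\PH(n)$ with mean one. The chain can be chosen acyclic unless
\begin{equation}\label{eq:strip}
\frac{n+1}{2n}<u\le\frac n{2(n-1)}\qquad\text{and}\qquad v>v_+(u).
\end{equation}
\end{prop}

This completes the proof of Theorem \ref{T.Main}. The least order $n\ge3$ that matches three given moments can therefore be read off from (a)--(c). It is related to the least acyclic order as follows.

\begin{cor}\label{C.Order}
Suppose that $n\ge3$ is the least order of a phase-type distribution with mean one, $r_2=u$ and $r_3=v$. Then the least order of an acyclic one is $n+1$ if \eqref{eq:strip} holds, and $n$ otherwise.
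\end{cor}

\begin{proof}
If \eqref{eq:strip} fails, apply Proposition \ref{P.Attain}. If it holds, the bound \eqref{eq:acyclic} from \cite{BHT} rules out acyclic chains of order $n$. Since $\PH(n)\subseteq\PH(n+1)$, the pair $(u,v)$ satisfies (a)--(c) for order $n+1$. Also $u>\frac{n+1}{2n}$, so \eqref{eq:strip} fails for that order, and Proposition \ref{P.Attain} applies.
\end{proof}

By Proposition \ref{P.Upper}, the exceptional case occurs for every $u$ in the range allowed by \eqref{eq:strip}. The upper boundary is attained by the chain that passes through $n$ identical phases and then restarts with probability $(n\sigma^2-1)/(n-1)$. This is the feedback Erlang block of \cite{MC}. For example, three phases of rate $4$ with restart probability $1/4$ give mean one, $\sigma^2=1/2$ and $m_3=25/8$, while acyclic chains of order three reach only $m_3=28/9$. More generally, at $\sigma^2=1/(n-1)$ the largest values of $E(\tau-1)^3$ with and without cycles are
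$$\frac{3n-4}{(n-1)^3}\qquad\text{and}\qquad\frac{2(n^2+2n-4)}{n^2(n-1)^2},$$
respectively. Thus cycles save at most one phase, although they raise the maximal skewness at this variance by a factor that tends to $3/2$.

\section{Proofs}\label{S.Proofs}

We give the remaining proofs in the order in which the statements appeared, beginning with the decomposition of $\tau$.

\begin{proof}[Proof of Lemma \ref{L.Decomp}]
Let $B=-Q-sI$, with $s$ near zero. Then $D_U(s)=\det B_U/\det(-Q_U)$ and $f_\tau(s)=\sum_{i,j}\alpha_i(B^{-1})_{ij}\,q_{j\partial}$. For $i\in U$, $W=U\setminus\{i\}$ and $j\in W$, block inversion gives
$$(B_U^{-1})_{ii}=\frac{\det B_W}{\det B_U},\qquad(B_U^{-1})_{ij}=(B_U^{-1})_{ii}\sum_{k\in W}q_{ik}(B_W^{-1})_{kj}.$$
Iterating these identities,
$$f_\tau(s)=\sum_{m\ge1}\ \sum_{i_1,\dots,i_m\text{ distinct}}\alpha_{i_1}q_{i_1i_2}\cdots q_{i_{m-1}i_m}\,q_{i_m\partial}\;\frac{\det B_{S\setminus\{i_1,\dots,i_m\}}}{\det B}.$$
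Each term is a nonnegative multiple of $F_{\{i_1,\dots,i_m\}}(s)$. Setting $s=0$ shows that the multiples sum to one, and (i) follows.

For (ii), let $K(s)=\sum_{j,l\in W}q_{ij}(B_W^{-1})_{jl}\,q_{li}$, with $K=0$ if $W$ is empty. By Schur's formula, $\det B_U/\det B_W=q_i-s-K(s)$. In particular $\chi=q_i-K(0)$ is positive, and
$$\frac{D_U(s)}{D_W(s)}=1-\frac s\chi-\frac{K(s)-K(0)}\chi.$$
Take $d=1/\chi$ and $\eta=K(0)/\chi$. If $K(0)=0$, no path leads from $i$ through $W$ back to $i$, and $K$ vanishes identically.

If $K(0)>0$, let $h_j$ be the probability that the chain started at $j\in W$ leaves $W$ by a jump to $i$. Consider the chain on $\{j\in W:h_j>0\}$ with initial law $q_{ij}h_j/K(0)$, transition rates $q_{jl}h_l/h_j$ and absorption rates $q_{ji}/h_j$. Its holding rates are still $q_j$, and its absorption time $\xi$ has generating function $K(s)/K(0)$. Hence $\xi\in\PH(|W|)$.

Finally, conditioning on the initial state writes $f_\xi$ as a mixture of functions $(1-s/q_j)^{-1}g_j(s)$, where each $g_j$ has nonnegative coefficients. Since $\rho\le1/q_j$, the series $(1-\rho s)/(1-s/q_j)$ has nonnegative coefficients, and so does $(1-\rho s)f_\xi(s)$. The coefficient of $s^3$ in the latter is $r_3(\xi)-\rho r_2(\xi)$.
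\end{proof}

The next proof reduces the addition lemma to a quadratic inequality in $\psi_2$.

\begin{proof}[Proof of Lemma \ref{L.Add}]
The variable $L$ has mean $x$ and variance $x^2+2\psi_2\ge x^2$. Together with $X\in\K_{j-1}$ and the Cauchy--Schwarz inequality, this gives $\Var(X+L)\ge(EX+x)^2/j$.

For $y\ge0$ let $g_y=f_L(s)(1-ys)^{-(j-1)}$. By Remark \ref{R.K}(ii),
\begin{equation}\label{eq:reduce}
(1-p)g_0+p\,g_y\preceq f_{X+L}
\end{equation}
for some $p\in[0,1]$ and $y>0$, where we take $p=0$ if $X=0$. Let $\Delta(y)$ be the value of $r_1r_3-c_jr_2^2$ for $g_y$. In view of \eqref{eq:linear}, it is enough to prove that $\Delta(y)\ge0$ for all $y\ge0$.

Put $h=(j-1)y$, and let $R_k$ be the coefficients of $(1-xs)^{-1}(1-ys)^{-(j-1)}$, namely
$$R_1=x+h,\qquad R_2=xR_1+\tfrac j2\,hy,\qquad R_3=xR_2+\tfrac{j(j+1)}6\,hy^2.$$
The coefficients of $g_y$ are $R_1$, $R_2+\psi_2$ and $R_3+(2x+h)\psi_2+\psi_3$. Therefore
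$$\Delta(y)=A+C\psi_2+h\psi_3+(x\psi_3-c_j\psi_2^2),$$
where, using $1-c_j=\frac{j-1}{3(j+1)}$,
\begin{align*}
A&=R_1R_3-c_jR_2^2=(1-c_j)(x-y)^2\Bigl(x^2+2jxy+\tfrac{j(j-1)}2\,y^2\Bigr),\\
C&=(2x+h)R_1-2c_jR_2=2(1-c_j)x^2+h\bigl[(3-2c_j)x-\bigl(1-j(1-c_j)\bigr)y\bigr].
\end{align*}
The term $x\psi_3-c_j\psi_2^2$ is nonnegative by assumption. If $j=1$, then $A=C=h=0$ and we are done.

Let $j\ge2$. Then $2/3<c_j<1$, so $C>h(x-y)$. If $y\le x$, all the terms of $\Delta(y)$ are nonnegative, and $\Delta(y)=0$ requires $y=x$ and $\psi_2=\psi_3=0$. If $y>x$, we use
$$A\ge\frac{2j}{3(j+1)}\,hx(y-x)^2\ge\frac49\,hx(y-x)^2,\qquad\psi_3\ge\frac{2\psi_2^2}{3x},$$
to obtain
$$\Delta(y)\ge h\left[\frac49\,x(y-x)^2-(y-x)\psi_2+\frac{2\psi_2^2}{3x}\right].$$
The right side is strictly positive because $4\cdot\frac49\cdot\frac23>1$. This proves that $X+L\in\K_j$.

Suppose finally that $j\ge2$ and that $r_1r_3=c_jr_2^2$ holds for $X+L$. Then the linear form in \eqref{eq:linear} vanishes on $f_{X+L}$ for some $\kappa$. It follows that the two sides of \eqref{eq:reduce} agree up to order three, and that $\Delta$ vanishes for each component with positive weight. Since $\Delta(0)>0$, we must have $p=1$, $y=x$ and $\psi_2=\psi_3=0$.
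\end{proof}

We come to the main step in the lower bound. The idea is to replace the excursions from $i$ by visits to a single state, the fastest of the remaining ones, after which the generating function factors over the reals.

\begin{proof}[Proof of Lemma \ref{L.Local}]
Let $W=S\setminus\{i\}$, choose $k\in W$ with $q_k$ maximal, and put $\rho=1/q_k$. By Lemma \ref{L.Decomp}(ii),
$$F_{\{i\}}(s)=\frac1{1-xs-\psi_2s^2-\psi_3s^3+O(s^4)},\qquad\psi_2\ge0,\quad\psi_3\ge\rho\psi_2.$$
Consequently $G\preceq F_{\{i\}}$, where
$$G(s)=\frac1{1-xs-\psi_2s^2/(1-\rho s)}=\frac{1-\rho s}{(1-xs)(1-\rho s)-\psi_2s^2}.$$
The polynomial $(\zeta-x)(\zeta-\rho)-\psi_2$ is nonpositive at $\zeta=\rho$, so it has real roots $\theta_i\le\rho\le z$. The last denominator equals $(1-\theta_is)(1-zs)$, and hence
$$(1-\theta_is)G(s)=\frac{1-\rho s}{1-zs}=\frac\rho z+\Bigl(1-\frac\rho z\Bigr)\frac1{1-zs}.$$
For $V\ni i$, the first identity in \eqref{eq:factor} now gives
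\begin{equation}\label{eq:local}
\frac{1-\rho s}{1-zs}\,F_{V\setminus\{i\},W}\preceq(1-\theta_is)F_V.
\end{equation}
Since $\Lambda_\kappa$ is monotone with respect to $\preceq$, it suffices to show that the left side of \eqref{eq:local} is the generating function of a member of $\K_{n-1}$.

If $V\ne S$, then $Y_{V\setminus\{i\},W}\in\K_{n-2}$ by Lemma \ref{L.Components}. The left side of \eqref{eq:local} corresponds to a mixture of this variable and its sum with an exponential, and both are in $\K_{n-1}$.

If $V=S$, the second identity in \eqref{eq:factor} cancels the factor $1-\rho s$, and the left side equals $F_{W\setminus\{k\},W}/(1-zs)$. This corresponds to a member of $\K_{n-2}$ plus an exponential, which is again in $\K_{n-1}$.
\end{proof}

The estimate used for the upper bound comes from applying the variance inequality to each component separately.

\begin{proof}[Proof of Lemma \ref{L.Small}]
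Let $\mu=e_1(S)$ and $\omega=\pi_S$. Since $r_1(Y_V)=\mu-\delta$ and $\tau$ has mean one, $\mu=1+a$. By Lemma \ref{L.Components},
$$r_2(Y_V)\ge\frac n{2(n-1)}(\mu-\delta)^2\quad\text{for }V\ne S,\qquad r_2(Y_S)\ge\frac n{2(n-1)}\Bigl(1-\frac1{n^2}\Bigr)\mu^2.$$
We also have $\delta=0$ when $V=S$. Averaging over $V$,
$$u\ge\frac n{2(n-1)}\left(1+\Var\delta-\frac{\omega\mu^2}{n^2}\right).$$
The assumption on $u$ therefore gives $\Var\delta\le\omega\mu^2/n^2$.

Suppose that $\omega>0$. Since $\delta=0$ with probability $\omega$, we have $\Var\delta\ge\omega a^2$. Thus $a\le(1+a)/n$, that is, $a\le1/(n-1)$. It follows that $\mu/n\le1/(n-1)$, and $E\delta^2=a^2+\Var\delta\le2/(n-1)^2$.

Suppose that $\omega=0$. Then $\Var\delta=0$ and all the inequalities above are equalities, so each $Y_V$ with $\pi_V>0$ has mean one and variance $1/(n-1)$. Such a $Y_V$ is a sum of $|V|\le n-1$ variables of the kind described in Lemma \ref{L.Decomp}(ii). Each of them has variance at least the square of its mean, with equality only if it is exponential. By the Cauchy--Schwarz inequality there are exactly $n-1$ summands, and all are exponential with mean $1/(n-1)$.
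\end{proof}

It remains to construct the chains. The first two families below are of the Erlang--exponential type used in \cite{BHT}, and the third one contains a cycle.

\begin{proof}[Proof of Proposition \ref{P.Attain}]
Fix $u\ge\frac{n+1}{2n}$, and let
$$\Theta=\{\theta\in(0,1):w(\theta)\le2u-1\}.$$
This is an interval containing $1/n$. Its left endpoint is $0$ if $u\ge\frac n{2(n-1)}$, and its right endpoint is $\theta_+$ if $u<1$ and $1$ otherwise. We define three families in $\PH(n)$, each with $r_1=1$ and $r_2=u$, and with $r_3$ continuous in $\theta$.

\smallskip
\emph{First family.} For $\theta\in\Theta$ let
$$f^{(1)}_\theta(s)=\frac{1-p+p(1-ys)^{-(n-1)}}{1-\theta s},\qquad y=\frac{2(u-\theta)}{n(1-\theta)},\quad p=\frac{n(1-\theta)^2}{2(n-1)(u-\theta)}.$$
The condition $\theta\in\Theta$ is equivalent to $0<p\le1$. The chain is acyclic, and
$$r_3(f^{(1)}_\theta)=\theta u+\frac{c(u-\theta)^2}{1-\theta}.$$
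If $u\ge u_*$, this tends to $cu^2$ as $\theta\downarrow0$.

If $u<u_*$, the lower bound in (b) is attained. To see this, let $\kappa=1-\sqrt{1-u/c}$, so that $u=c\kappa(2-\kappa)$. We have $\kappa\ge1/2$ because $u\ge3c/4$, and $\kappa<u$ because $u<u_*$. Take $\theta=(u-\kappa)/(1-\kappa)\in(0,1)$. Then $u-\theta=\kappa(1-\theta)$ and
$$p=\frac{n(1-u)}{2(n-1)\kappa(1-\kappa)}.$$
The inequality $p\le1$ reduces to $(2\kappa-1)\bigl((4n-2)\kappa-3n\bigr)\le0$. It holds because $1/2\le\kappa<u_*\le3n/(4n-2)$, the last step being equivalent to $(n-2)^2\ge0$. Thus $\theta\in\Theta$. Both $\Lambda_\kappa((1-\theta s)f^{(1)}_\theta)$ and $\Gamma_\kappa(f^{(1)}_\theta)$ vanish, so \eqref{eq:deconv} gives $r_3(f^{(1)}_\theta)=u-2c\kappa(1-u)$.

\smallskip
\emph{Second family.} For $\theta\in\Theta$ let
$$f^{(2)}_\theta(s)=\Bigl(1-\frac\theta z+\frac{\theta/z}{1-zs}\Bigr)\Bigl(1-\frac{1-\theta}{n-1}\,s\Bigr)^{-(n-1)},\qquad z=\theta+\frac{2u-1-w(\theta)}{2\theta}\ge\theta.$$
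This chain is also acyclic, and $r_3(f^{(2)}_\theta)\ge\theta z^2$. If $u>\frac n{2(n-1)}$, then $\theta z^2\to\infty$ as $\theta\downarrow0$.

\smallskip
\emph{Third family.} Suppose that $u<1$. For $\theta\in[1/n,\theta_+]$ write $P_\theta(s)=1-s+e_2s^2-e_3s^3+\cdots$. Then $e_2=(1-w(\theta))/2\ge1-u$, so $\lambda=(1-u)/e_2\in(0,1]$. Run through the $n$ phases of $1/P_\theta$, with their means multiplied by $\lambda$, and at the end restart with probability $1-\lambda$. The absorption time has generating function $f^{(3)}_\theta$, where
$$\frac1{f^{(3)}_\theta(s)}=\frac{P_\theta(\lambda s)-(1-\lambda)}\lambda=1-s+(1-u)s^2-(1-u)^2\,\frac{e_3}{e_2^2}\,s^3+O(s^4).$$
At $\theta=1/n$ we have $e_3/e_2^2=\gamma$, so by \eqref{eq:recip} the upper bound in (c) is attained.

\smallskip
When $u<1$, all three families equal $1/P_{\theta_+}$ at $\theta=\theta_+$. We conclude by the intermediate value theorem, distinguishing four ranges of $u$.
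\begin{itemize}
\item If $u\le\frac n{2(n-1)}$, the first family covers the values of $v$ from the lower bound to $v_+(u)$, and the third covers those from $v_+(u)$ to the upper bound. At $u=\frac{n+1}{2n}$ all of these coincide with the Erlang value.
\item If $\frac n{2(n-1)}<u<1$, the first and second families together cover every $v$ allowed by (b).
\item If $u=1$, the first family covers $(c,1)$ and the exponential distribution gives $v=1$. The second family covers $(1,\infty)$, since $r_3(f^{(2)}_\theta)\to1$ as $\theta\uparrow1$.
\item If $u>1$, the first family covers $(cu^2,\infty)$, since $r_3(f^{(1)}_\theta)\to\infty$ as $\theta\uparrow1$.
\end{itemize}
The third family was needed only in the case \eqref{eq:strip}.
\end{proof}

\end{document}
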